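\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\1{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\ \rule[-2pt]{3pt}{6pt}\medskip}

\begin{document}

\title{\bf Failure of asymptotic duality between coding\\
and quantization for lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random lattices in high dimensions are asymptotically optimal for coding
in Gaussian noise, for covering, for quantization and for smoothing,
and so are their duals. We ask whether optimality of a lattice forces
optimality of its dual, and answer this question in the negative.
Lattices having all four properties, with the optimal error exponent near
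capacity, are constructed so that their duals are optimal neither for coding,
nor for covering, nor for quantization.
The possible loss in coding is determined exactly.
For lattices which have the four properties and also attain the
Minkowski--Hlawka packing bound, the noise threshold of the dual can be
any multiple of the Poltyrev limit between $e/4$ and $1$, and no other.
The examples are random triangular lattices containing one block which is
not randomized. Two different functionals of the heat kernel on a circle decide
whether this block affects the lattice and whether it affects the dual.
\end{abstract}

\section{Introduction}\label{sec:intro}

The heat kernel on $\R^d$ is written in this paper as
$\gamma_t(y)=t^{-d/2}e^{-\pi|y|^2/t}$, $t>0$, and the same symbol denotes the
corresponding probability measure, whose variance is $t/2\pi$ in each coordinate.
Let $\Lambda\subset\R^N$ be a lattice of covolume one. We write $\Lambda^*$ for
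its dual, $\cV(\Lambda)$ for its Voronoi cell, $\lambda(\Lambda)$ for the length of a
shortest nonzero vector, and $R(\Lambda)$ for its covering radius. The error probability,
the normalized second moment and the theta function are
\begin{equation}
\cE(\Lambda,t)=1-\gamma_t(\cV(\Lambda)),\quad
G(\Lambda)=\frac1N\int_{\cV(\Lambda)}|y|^2dy,\quad
\Theta_\Lambda(t)=\sum_{x\in\Lambda}e^{-\pi t|x|^2}.
\end{equation}
The function $\cE$ is nondecreasing in $t$. By Poisson summation,
$\Theta_{\Lambda^*}(t)-1$ is the uniform distance between the heat kernel of
$\R^N/\Lambda$ and the constant $1$.

Let $r_N\sim\sqrt{N/2\pi e}$ be the radius of the ball of volume one.
Comparison of $\cV(\Lambda)$ with this ball gives $R\ge r_N$ and $G\ge r_N^2/(N+2)$.
It also shows that $\cE\to1$ as $N\to\infty$ if $t>1/e$, and that for $t<1/e$
\begin{equation}
\cE(\Lambda,t)\ge e^{-NE(t)-o(N)},\qquad
E(t)=\frac12\left(\frac1{et}-1+\log(et)\right).
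\label{eq:sphere}
\end{equation}
The value $1/e$ is the {\it Poltyrev limit} \cite{Pol}. We say that a sequence
$\Lambda_N\subset\R^N$ has {\it threshold} $t_0$ if $\cE(\Lambda_N,t)$ tends to $0$
for $t<t_0$ and to $1$ for $t>t_0$. The following properties of a sequence
of lattices of covolume one are considered.
\begin{description}
\item[(C)] {\it Coding.} $-N^{-1}\log\cE(\Lambda_N,t)\to E(t)$ for
$1/2e\le t<1/e$. In particular, the threshold is $1/e$.
\item[(R)] {\it Covering.} $R(\Lambda_N)/r_N\to1$.
\item[(Q)] {\it Quantization.} $G(\Lambda_N)\to1/2\pi e$.
\item[(S)] {\it Smoothing.} $\Theta_{\Lambda_N^*}(t)\to1$ for all $t>1$.
\item[(P)] {\it Packing.} $\liminf\lambda(\Lambda_N)/r_N\ge1$.
\end{description}
Since $G\le R^2/N$, (R) implies (Q) \cite{ZF}.
The value $1$ in (S) is optimal, because $\Theta_{\Lambda^*}(t)\ge t^{-N/2}$.
Two lines of earlier work lead to our problem.

\medskip\noindent{\bf Lattices which are good for several purposes}\medskip

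Property (P) is the Minkowski--Hlawka bound. Sequences with (R) were found by
Rogers \cite{Rog59}, and sequences with (C) by Poltyrev \cite{Pol}.
Erez, Litsyn and Zamir \cite{ELZ} showed that one sequence can be good for packing,
covering, quantization and coding at once.
Property (S) says that the smoothing parameter of \cite{MR} is asymptotically
minimal, and it is used for wiretap channels in \cite{LLBS}.
These existence proofs average over random lattices.
The invariant measure on the space of lattices is preserved by
$\Lambda\mapsto\Lambda^*$, so a property of almost all lattices is also
a property of almost all duals. This says nothing about the dual of a given good lattice.

\medskip\noindent{\bf Duality between coding and quantization}\medskip

Conway and Sloane \cite{CS} conjectured that the best lattice quantizer is the dual
of the densest lattice packing, and a duality between coding and quantization
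was discussed by Forney \cite{For}. Numerical evidence against the conjecture in
dimensions $9$ and $10$ was given in \cite{AE}.
There is a general relation which loses a constant factor.
The union bound gives
\begin{equation}
\cE(\Lambda^*,t)\le\Theta_{\Lambda^*}(1/4t)-1,
\label{eq:union}
\end{equation}
so (S) for $\Lambda_N$ implies $\cE(\Lambda_N^*,t)\to0$ for $t<1/4$
(see \cite{CDLP} for such relations).
For linear codes, Renes \cite{Ren} obtained an exact duality, in which the dual
of a classical channel is in general a quantum channel.

\medskip
In the present paper we study the asymptotic form of the duality.
Is the dual of an asymptotically optimal code an asymptotically optimal quantizer,
or conversely? If not, can the value $1/4$ be improved for lattices which are good
in every sense? To our knowledge these questions have not been answered before.
We will construct a sequence with (C), (R), (Q) and (S) such that
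\begin{equation}
\liminf_{N\to\infty}G(\Lambda_N^*)>\frac1{2\pi e},
\label{eq:gap}
\end{equation}
and such that correct decoding of $\Lambda_N^*$ has exponentially small probability
at noise levels below the Poltyrev limit (Theorem \ref{thm:main}).
We will also show that the thresholds of the duals of sequences with all five
properties form exactly the interval $[1/4,1/e]$ (Theorem \ref{thm:range}).

The paper is arranged in the following way. In Sec.~\ref{sec:ens} we introduce
a family of random lattices which is closed under duality, and prove a mean value
formula for it. The lattices are analyzed in Sec.~\ref{sec:primal} and their
duals in Sec.~\ref{sec:dual}, where the two theorems are proved.
Sec.~\ref{sec:rem} states what remains open.
The one-dimensional estimates are collected in Appendix \ref{sec:app}.

\section{Random Triangular Lattices}\label{sec:ens}
\subsection{Mean value formula and duality}

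Fix a block $I=\{j+1,\dots,j+n\}\subset\{1,\dots,N\}$ and a diagonal matrix
$D={\rm diag}(d_1,\dots,d_N)$ with positive entries and determinant one, such that
$d_i=s$ for $i\in I$. Put $V_i=d_1\cdots d_i$ and $V_0=1$.
Let $U$ be the group of upper unitriangular matrices whose $I\times I$ block is the
identity. Choose $u\in U$ with all free entries independent and uniform on $[0,1)$, and
put
$$
\Lambda=Du\Z^N .
$$
We identify $\R^i$ with the span of the first $i$ coordinate vectors. The lattice
$\Lambda^{(i)}=\Lambda\cap\R^i$ is generated by the first $i$ columns of $Du$. It has
the box $\prod_{l\le i}[0,d_l)$ as a fundamental domain, and hence covolume $V_i$.
The next lemma uses the averaging over shears that is classical in proofs
of the Minkowski--Hlawka theorem; see \cite{Rog55}.

\begin{lem}\label{lem:mean}
{\rm (i)} For measurable $f\ge0$,
\begin{equation}
\begin{split}
\E\sum_{x\in\Lambda\setminus\{0\}}f(x)
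={}&\sum_{i\notin I}\frac1{V_{i-1}}\sum_{k\in\Z\setminus\{0\}}
\int_{\R^{i-1}}f(w,kd_i,0)\,dw\\
&+\frac1{V_j}\sum_{z\in\Z^n\setminus\{0\}}\int_{\R^j}f(w,sz,0)\,dw .
\end{split}
\label{eq:mean}
\end{equation}
The term with index $i$ is the contribution of
$\Lambda^{(i)}\setminus\Lambda^{(i-1)}$, and the last term is that of
$\Lambda^{(j+n)}\setminus\Lambda^{(j)}$.\\
{\rm (ii)} After the order of the coordinates is reversed, $\Lambda^*$ is a random
lattice of the same kind, with diagonal $(d_N^{-1},\dots,d_1^{-1})$ and the reversed block.
\end{lem}
\pf (i) For $i\notin I$ the $i$-th column of $Du$ is $(v_i,d_i,0)$, where, given
$\Lambda^{(i-1)}$, the vector $v_i$ is uniform modulo $\Lambda^{(i-1)}$.
The set $\Lambda^{(i)}\setminus\Lambda^{(i-1)}$ is the union over $k\ne0$ of the layers
$(kv_i+\Lambda^{(i-1)},kd_i,0)$. Multiplication by $k\neq0$ preserves the uniform measure
of a torus, so each layer contributes the stated integral.
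For the block, the layers are $(\sum_{i\in I}z_iv_i+\Lambda^{(j)},sz,0)$, $z\ne0$.
Here the vectors $v_i\in\R^j$ are independent and uniform modulo $\Lambda^{(j)}$, and
therefore $\sum z_iv_i$ is uniform.

(ii) Lebesgue measure on the free entries is a Haar measure of $U$, and the matrices with
free entries in $[0,1)$ form a fundamental domain for $U/U(\Z)$.
Thus $\Lambda$ is obtained from the unique invariant probability measure on $U/U(\Z)$.
We have $\Lambda^*=D^{-1}u^{-T}\Z^N$. If $J$ reverses the coordinates, then
$u\mapsto Ju^{-T}J$ is an isomorphism of $U$ onto the group attached to the reversed
block, and it maps the integer matrices onto the integer matrices.
Hence it carries the one invariant measure to the other. \qed

We shall use the elementary bounds
\begin{equation}
d\sum_{k\neq0}e^{-\pi k^2d^2/\tau}\le\sqrt\tau,\qquad
d\sum_{k\in\Z}e^{-\pi(y-kd)^2/\tau}\le\sqrt\tau+d .
\label{eq:sums}
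\end{equation}
With $\theta=\Theta_\Z$, the first of them and (\ref{eq:mean}) give
\begin{equation}
\E\,\Theta_\Lambda(t)-1\le\sum_{i\notin I}\frac{t^{-i/2}}{V_i}
+\frac{t^{-j/2}}{V_j}\,\theta(ts^2)^n .
\label{eq:meantheta}
\end{equation}

\subsection{Choice of the diagonal}

Fix constants $\ell\ge1$ and
\begin{equation}
b>\log\theta(\ell).
\label{eq:b}
\end{equation}
For large $N$ put $m=\lceil2\log_2N\rceil$ and $n=N-m-2$. From now on $\Lambda$ is the
random lattice with $j=1$ and diagonal
\begin{equation}
\Big(\ell^{n/2}e^{bn},\ \underbrace{\ell^{-1/2},\dots,\ell^{-1/2}}_{n},\
N^me^{-bn},\ \underbrace{N^{-1},\dots,N^{-1}}_{m}\Big).
\label{eq:diag}
\end{equation}
Then $V_{n+1}=e^{bn}$, and $V_i\ge1$, $d_i\le1/N$ for $i\ge n+2$.
By Lemma \ref{lem:mean} (ii), $\Lambda^*$ in reversed coordinates has $j=m+1$ and diagonal
\begin{equation}
\Big(\underbrace{N,\dots,N}_{m},\ N^{-m}e^{bn},\
\underbrace{\ell^{1/2},\dots,\ell^{1/2}}_{n},\ \ell^{-n/2}e^{-bn}\Big).
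\label{eq:diag*}
\end{equation}
For this lattice $V_j=e^{bn}$, and $d_i\ge N$ for $i\le j$.
All limits are taken as $N\to\infty$ with $\ell$ and $b$ fixed, and ``w.h.p.'' means
with probability tending to one.

\begin{lem}\label{lem:smooth}
For each $t>1$, both $\Theta_\Lambda(t)$ and $\Theta_{\Lambda^*}(t)$ tend to $1$ in
probability.
\end{lem}
\pf Both quantities are at least $1$. Insert (\ref{eq:diag}) in (\ref{eq:meantheta})
and use $\theta(t/\ell)\le\theta(1/\ell)=\sqrt\ell\,\theta(\ell)$. This gives
$$
\E\,\Theta_\Lambda(t)-1\le e^{-bn}+(m+1)t^{-n/2}+\theta(\ell)^ne^{-bn}.
$$
In the same way (\ref{eq:diag*}) gives
$$
\E\,\Theta_{\Lambda^*}(t)-1\le\frac{m+1}{N}+t^{-N/2}+\theta(\ell)^ne^{-bn}.
$$
Both bounds tend to zero by (\ref{eq:b}). \qed

\section{Optimality of the Lattice $\Lambda$}\label{sec:primal}
\subsection{Coding and packing}

Let $p_\tau$ be the heat kernel (\ref{eq:circle}) of the circle $\R/\Z$.
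For $y\in\R^N$ and $0<\tau\le1$, (\ref{eq:mean}) and (\ref{eq:sums}) give
\begin{equation}
\E\sum_{x\in\Lambda\setminus\Lambda^{(1)}}e^{-\pi|y-x|^2/\tau}
\le\tau^{n/2}\Big[e^{-bn}\prod_{i\in I}p_{\ell\tau}(\sqrt\ell\,y_i)+2(m+1)\Big].
\label{eq:shift}
\end{equation}
Here we have used
$\sum_{k}e^{-\pi(y_i-k/\sqrt\ell)^2/\tau}=\sqrt{\ell\tau}\,p_{\ell\tau}(\sqrt\ell\,y_i)$.
Put
$$
\kappa=\max\{0,\ \log\theta(2\ell/e)-b\}.
$$

\begin{prop}\label{prop:code}
{\rm (i)} If $1/2e\le t<1/e$ and $\varepsilon>0$, then w.h.p.\
$\cE(\Lambda,t)\le e^{-N(E(t)-\kappa-\varepsilon)}$.\\
{\rm (ii)} If $\sqrt{e\tau}\,\theta(\ell\tau)<1$, then w.h.p.\
$\lambda(\Lambda)^2>\tau n/2\pi$.
\end{prop}
\pf (i) We follow Gallager's method \cite{Gal}. Let $\rho=1/(et)-1\in(0,1]$.
If $y\notin\cV(\Lambda)$ and $|y_1|\le d_1/2$, some $x\in\Lambda\setminus\Lambda^{(1)}$
satisfies $|y-x|<|y|$. Hence
$$
\1(y\notin\cV(\Lambda))\le\1(|y_1|>d_1/2)
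+e^{\rho\pi e|y|^2}\Big(\sum_{x\in\Lambda\setminus\Lambda^{(1)}}
e^{-\pi e|y-x|^2}\Big)^{\rho}.
$$
Since $1/t-\rho e=e$, we have
$\gamma_t(y)e^{\rho\pi e|y|^2}=(et)^{-N/2}\gamma_{1/e}(y)$.
We integrate, take the expectation, and apply Jensen's inequality to the concave
function $x^\rho$. By (\ref{eq:shift}) with $\tau=1/e$ and by (\ref{eq:L2}),
$$
\E\,\cE(\Lambda,t)\le2e^{-\pi d_1^2/4t}
+(et)^{-N/2}e^{-\rho n/2}\Big[e^{-bn}\theta(2\ell/e)^n+2(m+1)\Big]^{\rho}.
$$
The right-hand side is at most $e^{-N(E(t)-\kappa)+o(N)}$, and Markov's inequality
proves (i).

(ii) The assumption implies $\tau<1/e$. By (\ref{eq:shift}) with $y=0$, the expected
number of $x\in\Lambda\setminus\Lambda^{(1)}$ with $|x|^2\le\tau n/2\pi$ is at most
$(e\tau)^{n/2}[\theta(\ell\tau)^n+2(m+1)]$, which tends to zero.
The nonzero vectors of $\Lambda^{(1)}$ have length at least $e^{bn}$. \qed

\subsection{Covering}

\begin{prop}\label{prop:cover}
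For every $\varepsilon>0$, w.h.p.
\begin{equation}
R(\Lambda)\le(1+\varepsilon)r_N+\tfrac12\sqrt{N/\ell}.
\label{eq:cover}
\end{equation}
If $b>\log\theta(2\ell/e)$, then w.h.p.\ $R(\Lambda)\le(1+\varepsilon)r_N$.
\end{prop}
\pf Put $d=n+1$. Let $f$ be a probability density on $\R\times\R^n$ supported in the
ball of radius $r\le N$ about the origin. Define
$$
F(y)=\ell^{-n/2}\sum_{z\in\Z^n}\int_\R f(w,y+z/\sqrt\ell)\,dw ,
$$
and let $\langle F^2\rangle$ be the mean of $F^2$ over a period. Assume that for a
constant $c>0$ and all large $N$,
\begin{equation}
\int f^2+e^{-bn}\langle F^2\rangle\le e^{-2cn}.
\label{eq:assume}
\end{equation}
We first show in three steps that w.h.p.\ $R(\Lambda)\le r+3$.

{\it Step 1.} Let $g$ be the periodization of $f$ on the torus $T=\R^d/\Lambda^{(d)}$. Then
$$
\int_Tg^2=\sum_{x\in\Lambda^{(d)}}\int f(y)f(y+x)\,dy .
$$
The term $x=0$ equals $\int f^2$. The other vectors of $\Lambda^{(1)}$ contribute nothing,
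since $d_1>2r$. By the last term of (\ref{eq:mean}), the remaining vectors contribute
in expectation at most $\ell^{n/2}\langle F^2\rangle/d_1=e^{-bn}\langle F^2\rangle$.
Thus w.h.p.\ $\int_Tg^2\le e^{-cn}$. Since $\int_Tg=1$, the Cauchy--Schwarz inequality
shows that $\{g>0\}$ then has volume at least $e^{cn}$.
As $T$ has volume $e^{bn}$, the set $S\subset T$ of points within distance $r$ of
$\Lambda^{(d)}$ has relative measure $\sigma\ge e^{(c-b)n}$.

{\it Step 2.} For $n+2\le i\le N$, let $\delta_i$ be the relative measure of the set of
points of $\R^i/\Lambda^{(i)}$ at distance more than $r+1+(i-n-2)/N$ from $\Lambda^{(i)}$.
A uniform point of this torus is represented by $(y,x)$, where $y$ is uniform modulo
$\Lambda^{(i-1)}$ and $x$ is uniform on $[0,d_i)$. It is congruent to
$(y-kv_i,x-kd_i)$ for every $k\in\Z$. Given $\Lambda^{(i-1)}$, the points $y-kv_i$ are
uniform and pairwise independent modulo $\Lambda^{(i-1)}$.

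For $i=n+2$ we use $k=1,\dots,K$ with $K=\lfloor1/d_i\rfloor$, so that $|x-kd_i|\le1$.
By Chebyshev's inequality, none of the points $y-kv_i$ lies in $S$ with probability at
most $1/K\sigma$. On the event of Step 1 we obtain
$$
\E[\delta_{n+2}\,|\,\Lambda^{(d)}]\le 2N^me^{-cn}.
$$
Hence w.h.p.\ $m^2\delta_{n+2}\le1/2$.

{\it Step 3.} For $i>n+2$ we use $k=0,1$, as in Rogers' covering argument \cite{Rog59}.
Then $|x-kd_i|\le1/N$, and $\E[\delta_i\,|\,\Lambda^{(i-1)}]\le\delta_{i-1}^2$.
With probability at least $1-1/m$, the inequality $\delta_i\le m^2\delta_{i-1}^2$ holds
for all these $m$ indices. Therefore w.h.p.
$$
\delta_N\le2^{-2^m}\le2^{-N^2}.
$$
Lemma \ref{lem:smooth} implies that w.h.p.\ $\lambda(\Lambda)>1$, so that balls of radius
$1/2$ embed in $\R^N/\Lambda$. If some point had distance more than $r+3$ from $\Lambda$,
the ball of radius $1/2$ around it would give $\delta_N\ge N^{-N/2}$.
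This is a contradiction, and so $R(\Lambda)\le r+3$.

It remains to choose $f$. First take the uniform density on the ball of radius
$(1+\varepsilon/2)r_d$ in $\R^d$, and convolve it with the uniform probability measure on
the centered cube of side $\ell^{-1/2}$ in $\{0\}\times\R^n$.
Then $F\equiv1$ and $\int f^2\le(1+\varepsilon/2)^{-d}$. Thus (\ref{eq:assume}) holds
with $r=(1+\varepsilon/2)r_d+\frac12\sqrt{n/\ell}$, which proves (\ref{eq:cover}).

Next assume $b>\log\theta(2\ell/e)$. Fix $t>1/e$ and $\eta>0$ with $te^{1-\eta}>1$.
Let $f$ be $\gamma_t$ conditioned on the shell
$\{y\in\R^d:1-\eta\le2\pi|y|^2/td\le1+\eta\}$, which has probability at least $1/2$
for large $N$. Then $f\le2\gamma_t$, so $F\le2\prod_ip_{\ell t}(\sqrt\ell\,y_i)$.
By (\ref{eq:L2}),
$$
\langle F^2\rangle\le4\theta(2\ell t)^n\le4\theta(2\ell/e)^n,\qquad
\int f^2\le\sup f\le2(te^{1-\eta})^{-d/2}.
$$
Hence (\ref{eq:assume}) holds with $r^2=(1+\eta)td/2\pi$.
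Taking $t$ close to $1/e$ and $\eta$ small proves the second assertion. \qed

\section{The Dual Lattice}\label{sec:dual}
\subsection{Threshold of $\Lambda^*$}

On the real line define
\begin{equation}
\iota_\tau(x)=\log\frac{p_\tau(x)}{\gamma_\tau(x)}\ge0,\qquad
H(\tau)=\int_\R\iota_\tau(x)\gamma_\tau(x)\,dx .
\label{eq:H}
\end{equation}
Thus $H(\tau)$ is the entropy which a Gaussian variable loses on reduction modulo $\Z$.
It is familiar from the mod-$\Lambda$ channel of \cite{FTC}, and it is strictly
increasing by (\ref{eq:Hprime}).

\begin{prop}\label{prop:dual}
Suppose that $b=H(t_0/\ell)$ with $0<t_0<1/e$.\\
{\rm (i)} If $t<t_0$, then $\cE(\Lambda^*,t)\to0$ in probability.\\
{\rm (ii)} If $t>t_0$, there is $c(t)>0$ such that
$\gamma_t(\cV(\Lambda^*))\le e^{-c(t)N}$ for all large $N$ and every realization
of $\Lambda$.\\
{\rm (iii)} For all large $N$ and every realization,
$G(\Lambda^*)\ge(1+2c(1/e))/2\pi e$.
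\end{prop}
\pf Write $\Gamma$ for $\Lambda^*$ in reversed coordinates, with diagonal
(\ref{eq:diag*}). Let $y_I$ be the part of $y$ in the block and $y_{I^c}$ the rest.
Put $h=H(t/\ell)$ and
$$
\iota(y)=\sum_{i\in I}\iota_{t/\ell}(y_i/\sqrt\ell),\qquad
\Phi(y_I)=\sum_{z\in\Z^n}\gamma_t(y_I-\sqrt\ell\,z)=\gamma_t(y_I)e^{\iota(y)} .
$$
Under $\gamma_t$, $\iota(y)$ is a sum of $n$ independent, identically distributed,
nonnegative variables with mean $h$.

(i) Here $h<b$. For $\eta>0$, the set of $y$ with
$$
\iota(y)\le(h+\eta)n,\qquad|y|^2\le(1+\eta)tN/2\pi,\qquad|y_{I^c}|^2\le\eta n
$$
has $\gamma_t$-measure tending to one. Fix such a $y$.
Nonzero vectors of $\Gamma^{(j)}$ have length at least $N>2|y|$, so they are farther
from $y$ than the origin is. The expected number of other $x\in\Gamma\setminus\{0\}$ with
$|y-x|\le|y|$ is at most
$$
e^{\pi|y|^2/t}\,\E\sum_{x\in\Gamma\setminus\Gamma^{(j)}}e^{-\pi|y-x|^2/t}
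\le e^{(h-b+\eta+\pi\eta/t)n}+2t^{-1/2}(te^{1+\eta})^{N/2}.
$$
The two terms come from the block and from the index $i=N$ in (\ref{eq:mean}).
Since $h<b$ and $t<1/e$, both tend to zero if $\eta$ is small.
Hence $\E\,\cE(\Gamma,t)\to0$.

(ii) Here $h>b$; put $\eta=(h-b)/2$. Let $\cV'\subset\R^{N-1}=\R^j\times\R^n$ be the Voronoi
cell of $\Gamma^{(N-1)}$. Then $\cV(\Gamma)\subset\cV'\times\R$.
The function $\Phi(y_I)$ is periodic under $\Gamma^{(N-1)}$. Its integral over $\cV'$
therefore equals its integral over the box $\prod_{i<N}[0,d_i)$, which is $V_j=e^{bn}$.
At points of $\R^{N-1}$ where $\iota(y)\ge(h-\eta)n$ we have
$\gamma_t(y)\le t^{-j/2}e^{-(h-\eta)n}\Phi(y_I)$. Hence
$$
\gamma_t(\cV(\Gamma))\le\gamma_t\big(\{\iota<(h-\eta)n\}\big)+t^{-j/2}e^{-\eta n}.
$$
The first term is exponentially small by Chernoff's bound for the lower tail of a sum of
nonnegative variables. So is the second, because $j=O(\log N)$.

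(iii) The cell $\cV(\Gamma)$ has volume one. By (ii) at $t=1/e$ and Jensen's inequality,
$$
-c(1/e)N\ge\log\int_{\cV(\Gamma)}\gamma_{1/e}(y)\,dy
\ge\int_{\cV(\Gamma)}\log\gamma_{1/e}(y)\,dy=\frac N2-\pi eN\,G(\Gamma).
$$
This proves (iii). \qed

\subsection{Main theorems}

The block does not affect coding or covering by $\Lambda$ when
$b>\log\theta(2\ell/e)$, whereas it spoils $\Lambda^*$ when $b<H(1/e\ell)$.
For large $\ell$ both conditions can be met. Indeed, by (\ref{eq:thetabound}) and
(\ref{eq:Hbound}), for fixed $t_0,\alpha>0$,
\begin{equation}
4\alpha t_0>1\quad\Longrightarrow\quad
H(t_0/\ell)>\log\theta(\alpha\ell)\ \mbox{ for all large }\ell .
\label{eq:compare}
\end{equation}

\begin{thm}\label{thm:main}
For every $t_0\in(e/8,1/e)$ there is a sequence of lattices $\Lambda_N\subset\R^N$ of
covolume one with {\rm (C), (R), (Q)} and {\rm (S)}, whose duals satisfy the following.
They have threshold $t_0$, the probability $\gamma_t(\cV(\Lambda_N^*))$ is exponentially
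small in $N$ for each $t>t_0$, and (\ref{eq:gap}) holds.
In particular, the duals have none of {\rm (C), (R), (Q)}. They do have {\rm (S)}.
\end{thm}
\pf By (\ref{eq:compare}) with $\alpha=2/e$, we can fix $\ell$ such that
$$
b=H(t_0/\ell)>\log\theta(2\ell/e)>\log\theta(\ell).
$$
Then (\ref{eq:b}) holds and $\kappa=0$. We apply Lemma \ref{lem:smooth} and
Propositions \ref{prop:code} (i), \ref{prop:cover} and \ref{prop:dual} (i)
for a countable dense set of values of $t$ and for tolerances $1/k$, $k=1,2,\dots$.
Each of these countably many events holds w.h.p. Hence realizations $\Lambda_N$ can be
selected so that each event holds for all large $N$.
Monotonicity of $\cE$ and $\Theta$, and continuity of $E$, extend the conclusions to all
$t$. Together with (\ref{eq:sphere}) this gives (C), (R), (Q) and (S) for $\Lambda_N$,
and (S) for $\Lambda_N^*$. The other assertions follow from Proposition \ref{prop:dual}.
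\qed

\begin{thm}\label{thm:range}
If a sequence of lattices $\Lambda_N$ of covolume one has {\rm (S)}, then
$\cE(\Lambda_N^*,t)\to0$ for $t<1/4$ and $\cE(\Lambda_N^*,t)\to1$ for $t>1/e$.
Conversely, for every $t_0\in[1/4,1/e]$ there is a sequence with
{\rm (C), (R), (Q), (S)} and {\rm (P)} whose duals have threshold $t_0$.
\end{thm}
\pf The first assertion follows from (\ref{eq:union}) and the comparison with a ball.
For the converse, choose $t_k\in(1/4,1/e)$ with $t_k\to t_0$.
By (\ref{eq:compare}) with $\alpha=1$ there are $\ell_k\ge k$ such that
$b_k=H(t_k/\ell_k)$ satisfies (\ref{eq:b}).
Consider the random lattices with parameters $(\ell_k,b_k)$.
Their duals have threshold $t_k$ in the sense of Proposition \ref{prop:dual}, and
Lemma \ref{lem:smooth} applies to them.

As $k\to\infty$, the losses in Sec.~\ref{sec:primal} disappear. Namely,
$\kappa\le\log\theta(2\ell_k/e)\to0$, the last term of (\ref{eq:cover}) is
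$O(\ell_k^{-1/2})r_N$, and each fixed $\tau<1/e$ eventually satisfies the assumption of
Proposition \ref{prop:code} (ii).
As in the previous proof, the five properties and the assertion that the threshold is
$t_0$ reduce to a countable list of inequalities, each involving a positive tolerance
and at most one value of $t$.
Any finite part of the list holds w.h.p.\ as $N\to\infty$, provided that $k$ is fixed
and sufficiently large. Letting $k$ increase slowly with $N$, we obtain the
required sequence. \qed

\noindent{\bf Remark 1.}
The gap (\ref{eq:gap}) is not caused by a few exceptional directions.
If $\Gamma'\subset\Gamma$ has index $k$, then
$\gamma_t(\cV(\Gamma))\le\gamma_t(\cV(\Gamma'))\le k\,\gamma_t(\cV(\Gamma))$,
because the Voronoi cell has the largest Gaussian measure among fundamental domains.
Hence the exponential bound of Theorem \ref{thm:main}, and with it (\ref{eq:gap}),
survives passage to a sublattice or superlattice of $\Lambda_N^*$ of index $e^{o(N)}$,
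followed by rescaling to covolume one.

\medskip\noindent{\bf Remark 2.}
The duals in Theorem \ref{thm:main} also show that (S) implies neither (C) nor (Q),
even when (S) is assumed for both the lattices and their duals.

\section{Concluding Remarks}\label{sec:rem}

Our results are asymptotic, and they do not decide the Conway--Sloane conjecture in any
fixed dimension. Two further questions are left open.

First, by Proposition \ref{prop:code} (ii), the lattices of Theorem \ref{thm:main} can be
chosen with $\liminf\lambda(\Lambda_N)/r_N\ge1-\varepsilon$ for any given
$\varepsilon>0$. However, our lower bound for the gap in (\ref{eq:gap}) tends to zero with
$\varepsilon$. We do not know whether (P) itself forces (Q) for the duals.

Second, the loss $4/e$ (about $1.68$ dB) in Theorem \ref{thm:range} is optimal, but
for sequences with (C), (R), (Q) and (S) we obtain exponentially small probabilities of
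correct decoding only for losses below $8/e^2$ (about $0.35$ dB).
It would be interesting to know whether $e/8$ is the best constant
in Theorem \ref{thm:main}.

\appendix
\section{Formulas for the Heat Kernel on a Circle}\label{sec:app}

Let $\theta(t)=\sum_{k\in\Z}e^{-\pi tk^2}$, which is decreasing in $t$.
Poisson summation gives
\begin{equation}
p_\tau(x)=\sum_{k\in\Z}\gamma_\tau(x+k)=\sum_{k\in\Z}e^{-\pi\tau k^2}e^{2\pi ikx},
\label{eq:circle}
\end{equation}
and in particular $p_\tau(0)=\theta(\tau)=\tau^{-1/2}\theta(1/\tau)$.
By Parseval's identity,
\begin{equation}
\int_\R p_\tau(x)\gamma_\tau(x)\,dx=\int_0^1p_\tau(x)^2dx=\theta(2\tau).
\label{eq:L2}
\end{equation}
Comparison with a geometric series gives
\begin{equation}
\log\theta(t)\le\theta(t)-1\le3e^{-\pi t},\qquad t\ge1 .
\label{eq:thetabound}
\end{equation}

The function (\ref{eq:H}) equals
$\int_0^1p_\tau\log p_\tau-\int_\R\gamma_\tau\log\gamma_\tau$.
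Both kernels solve $\partial_\tau=(4\pi)^{-1}\partial_x^2$, and therefore
\begin{equation}
4\pi H'(\tau)=\int_\R\frac{(\partial_x\gamma_\tau)^2}{\gamma_\tau}\,dx
-\int_0^1\frac{(\partial_xp_\tau)^2}{p_\tau}\,dx>0 .
\label{eq:Hprime}
\end{equation}
This is the Cauchy--Schwarz inequality for the first sum in (\ref{eq:circle}).
It is strict because $\partial_x\log\gamma_\tau(x+k)$ depends on $k$.

If $|x|\ge1/2$, one of $\gamma_\tau(x\pm1)$ is at least $\gamma_\tau(x)$, so that
$\iota_\tau(x)\ge\log2$. Integration over $1/2\le|x|\le1/2+\tau$ yields
\begin{equation}
H(\tau)\ge2\log2\cdot\sqrt\tau\,\exp\Big(-\frac{\pi}{4\tau}-\pi-\pi\tau\Big).
\label{eq:Hbound}
\end{equation}

\begin{thebibliography}{99}
\bibitem{AE} E. Agrell and T. Eriksson, Optimization of lattices for quantization,
IEEE Trans. Inform. Theory {\bf 44}, 1814--1828 (1998).
\bibitem{CDLP} K.-M. Chung, D. Dadush, F.-H. Liu and C. Peikert, On the lattice smoothing
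parameter problem, in Proc. IEEE Conference on Computational Complexity (2013).
\bibitem{CS} J. H. Conway and N. J. A. Sloane, Voronoi regions of lattices, second moments
of polytopes, and quantization, IEEE Trans. Inform. Theory {\bf 28}, 211--226 (1982).
\bibitem{ELZ} U. Erez, S. Litsyn and R. Zamir, Lattices which are good for (almost)
everything, IEEE Trans. Inform. Theory {\bf 51}, 3401--3416 (2005).
\bibitem{For} G. D. Forney, Jr., On the duality of coding and quantizing, in
{\it Coding and Quantization}, DIMACS Series {\bf 14} (Amer. Math. Soc., 1993).
\bibitem{FTC} G. D. Forney, Jr., M. D. Trott and S.-Y. Chung, Sphere-bound-achieving coset
codes and multilevel coset codes, IEEE Trans. Inform. Theory {\bf 46}, 820--850 (2000).
\bibitem{Gal} R. G. Gallager, A simple derivation of the coding theorem and some
applications, IEEE Trans. Inform. Theory {\bf 11}, 3--18 (1965).
\bibitem{LLBS} C. Ling, L. Luzzi, J.-C. Belfiore and D. Stehl\'e, Semantically secure
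lattice codes for the Gaussian wiretap channel, IEEE Trans. Inform. Theory {\bf 60},
6399--6416 (2014).
\bibitem{MR} D. Micciancio and O. Regev, Worst-case to average-case reductions based on
Gaussian measures, SIAM J. Comput. {\bf 37}, 267--302 (2007).
\bibitem{Pol} G. Poltyrev, On coding without restrictions for the AWGN channel,
IEEE Trans. Inform. Theory {\bf 40}, 409--417 (1994).
\bibitem{Ren} J. M. Renes, Duality of channels and codes,
IEEE Trans. Inform. Theory {\bf 64}, 577--592 (2018).
\bibitem{Rog55} C. A. Rogers, Mean values over the space of lattices,
Acta Math. {\bf 94}, 249--287 (1955).
\bibitem{Rog59} C. A. Rogers, Lattice coverings of space,
Mathematika {\bf 6}, 33--39 (1959).
\bibitem{ZF} R. Zamir and M. Feder, On lattice quantization noise,
IEEE Trans. Inform. Theory {\bf 42}, 1152--1159 (1996).
\end{thebibliography}

\end{document}
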